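\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Nbr}{\mathsf{Nbr}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\sgn}{\mathsf{sgn}}

\begin{document}
\title{Popular 2-matchings and semi-popular matchings in roommates instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A roommates instance need not admit a popular matching, and deciding whether it does is $\mathsf{NP}$-hard. We give polynomial time algorithms for two relaxations of popularity that work in every graph and allow ties.

First, doubling capacities suffices. Every instance has a set of edges, at most two at each vertex, that loses no election against a matching when each vertex votes according to its better partner. With ties, the best known bound was three edges per vertex.

Second, we give a randomized algorithm that finds a {\em semi-popular} matching, that is, one undefeated by a majority of all matchings. This answers a question of Kavitha and Vaish, and it holds even for weighted voters with partial orders.
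\end{abstract}

\section{Introduction}
\label{intro}
A {\em roommates instance} is a graph $G=(V,E)$, with $n$ vertices and $m$ edges, in which every vertex $u$ has a weak ranking $\succeq_u$ of its set of neighbors $\Nbr(u)$. We treat an unmatched vertex as its own partner, and this option is strictly worse than all others. For options $v,v'\in\Nbr(u)\cup\{u\}$, let $\vote_u(v,v')$ be $1$ if $v\succ_u v'$, $-1$ if $v'\succ_u v$, and $0$ otherwise. The margin of a matching $N$ over a matching $M$ is
\[\Delta(N,M)=\sum_{u\in V}\vote_u(N(u),M(u)).\]
Following G\"ardenfors~\cite{Gar75}, $M$ is {\em popular} if $\Delta(N,M)\le 0$ for every matching $N$.

In bipartite graphs with strict rankings, stable matchings are popular~\cite{GS62,Gar75}. Both assumptions matter. A triangle with cyclic preferences has no popular matching. Neither does $K_{3,3}$, if one side shares a strict ranking and the other side is indifferent. Kavitha~\cite{Kav18} proved that the max-size popular matching problem in roommates instances is $\mathsf{NP}$-hard, and the existence problem was then shown to be $\mathsf{NP}$-hard too~\cite{FKPZ19,GMSZ21}. So one would like a substitute for popularity that always exists and can be found efficiently.

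One approach is to add capacity. Call $H\subseteq E$ a {\em 2-matching} if every vertex lies on at most two edges of $H$. Let $H(u)$ be a most preferred neighbor of $u$ in $H$, with $H(u)=u$ if there is none, and define $\Delta(N,H)$ by the formula above.

\begin{definition}
A 2-matching $H$ is {\em popular} if $\Delta(N,H)\le0$ for every matching $N$ in $G$.
\end{definition}

Note that the rivals of $H$ are ordinary matchings. Doubled capacities are known to suffice when preferences are one-sided~\cite{CLN25,KMS26}, and in roommates instances with strict rankings~\cite{CLN25}. In roommates instances with ties, the best known construction uses three edges per vertex~\cite{CLN25}. We show that two are enough. By the examples above, this is best possible.

\begin{theorem}
\label{thm:two}
Every roommates instance with weak rankings admits a popular 2-matching, and one can be computed in polynomial time.
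\end{theorem}

Theorem~\ref{thm:two} falls short of settling the {\em popular dimension} of roommates instances with ties. That question~\cite{CLN25,KMS26} asks whether $H$ can always be a union of two matchings, whereas our $H$ may contain odd cycles. These cycles are the only obstacle, since the rest of $H$ splits into two matchings.

\subsection{Semi-popular matchings}
A second approach keeps the capacities and allows some elections to be lost. The following notion was introduced in~\cite{Kav20}.

\begin{definition}
A matching $M$ is {\em semi-popular} if $\Delta(M,N)\ge0$ for at least half of all matchings $N$ in $G$.
\end{definition}

Kavitha and Vaish~\cite{KV23} observed that such a matching exists by averaging. They showed how to find, in randomized time $\mathrm{poly}(n,1/\varepsilon)$, a matching undefeated by a $1/2-\varepsilon$ fraction of all matchings, and they left the exact problem open. We solve it in a more general setting. Each $\succ_u$ may be any partial order, with being unmatched worst, and the vote of $u$ may be multiplied by a rational weight $w_u\ge0$.

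\begin{theorem}
\label{thm:semi}
There is a randomized algorithm that, given a roommates instance with weighted voters and partial orders, runs in time polynomial in the input size and $\log(1/\delta)$ and returns a semi-popular matching with probability at least $1-\delta$.
\end{theorem}

\subsection{Background and related results}
With ties, deciding if a popular matching exists is $\mathsf{NP}$-hard even in bipartite graphs~\cite{BIM10}. Popular lotteries over matchings always exist and can be computed efficiently~\cite{KMN11}. With strict rankings, some matching loses no election by a ratio worse than $O(\log n)$~\cite{HK13b}. With ties, this ratio can be $\Omega(n)$ for every matching~\cite{KV23}.

Comparing one alternative with the best of a few alternatives goes back to the Condorcet winning sets of Elkind, Lang, and Saffidine~\cite{ELS15}. Every election with strict rankings has such a set of size six~\cite{CLR25}, and in fact five~\cite{SNL26}. Those results assume that no voter abstains, which fails for elections among matchings. Connor et al.~\cite{CLN25} defined the popular dimension for this setting. They proved that it is 2 for house allocation and for strict unweighted roommates instances, and at most 3 for roommates instances with ties and weights. Independently, Kavitha, Matuschke, and Schmidt-Kraepelin~\cite{KMS26} proved the bound 2 for one-sided weak rankings, even under matroid constraints. The interpretation as doubling capacities is theirs.

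\subsection{Techniques}
{\em Popular 2-matchings.} We certify popularity by a dual solution, or witness, as in~\cite{KMN11,Kav18}. Our witness is a placement of $n$ tokens on the vertices.

The first phase of the algorithm partitions $V$ into $L$ and $R$ so that only vertices of $R$ are envied. This resembles the partition underlying dominant and strongly dominant matchings~\cite{HK13a,Kav18}. As in the one-sided algorithms of~\cite{CLN25,KMS26}, an envied vertex receives two partners, whose tokens pay for it. The difficulty in general graphs is that a vertex which moves to $R$ stops paying for others. So vertices also have to move back, and the process is not monotone. We show that it terminates by using the potential $2|R|+\nu$, where $\nu$ is the matching number of an auxiliary graph of ties.

After this phase, only vertices of $R$ with exactly one partner can violate the witness constraints. Each of them has a spare edge and a spare token, which a second, greedy phase uses.

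\medskip

\noindent{\em Semi-popular matchings.} We sample matchings as in~\cite{KV23}, but add one random edge to each sample. We show that this lifts the expected fraction of elections not lost above $1/2$ by an inverse polynomial. The proof uses the unwinding of alternating paths from the canonical path argument of Jerrum and Sinclair~\cite{JS89}.

\medskip

\noindent{\em Organization of the paper.} Section~\ref{sec:witness} defines witnesses. Sections~\ref{sec:seating} and~\ref{sec:tokens} give the two phases that prove Theorem~\ref{thm:two}. Section~\ref{sec:semi} proves Theorem~\ref{thm:semi} and can be read on its own.

\section{Witness of a popular 2-matching}
\label{sec:witness}
Given a 2-matching $H$, put $a_u(v)=1+\vote_u(v,H(u))\in\{0,1,2\}$.

\begin{lemma}
\label{lem:witness}
Suppose $y\in\mathbb{R}_{\ge0}^V$ satisfies $\sum_u y_u=n$ and
\begin{itemize}
\item[] {\rm(W1)} $y_u+y_v\ge a_u(v)+a_v(u)$ for every edge $(u,v)\in E$;
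\item[] {\rm(W2)} $y_u\ge1$ for every vertex $u$ that lies on no edge of $H$.
\end{itemize}
Then $H$ is popular.
\end{lemma}
\begin{proof}
We have $a_u(u)=1$ if $u$ lies on no edge of $H$, and $a_u(u)=0$ otherwise. So $y_u\ge a_u(u)$ for all $u$. Given a matching $N$, sum this inequality over the vertices unmatched in $N$, and add (W1) for the edges of $N$. This gives $n\ge\sum_u a_u(N(u))=n+\Delta(N,H)$. \qed
\end{proof}

\section{Seatings}
\label{sec:seating}
Partition $V$ into $L$ and $R$, and call the vertices of $R$ {\em hosts}. Suppose some vertices $u\in L$ have a {\em seat} $s(u)\in\Nbr(u)\cup\{u\}$. We call these vertices {\em seated}, and the other vertices of $L$ {\em unseated}. If $s(u)=v\ne u$, then $u$ is a {\em guest} of $v$. A seated vertex $u$ {\em envies} a neighbor $v$ if $v\succ_u s(u)$.

\begin{definition}
The triple $(L,R,s)$ is a {\em seating} if the following hold.
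\begin{itemize}
\item[] {\rm(S1)} Every vertex of $L$ has at most one guest and is envied by nobody.
\item[] {\rm(S2)} Every host has at most two guests, and weakly prefers each of its guests to each vertex that envies it.
\end{itemize}
A host is {\em empty}, {\em single}, or {\em double} if it has 0, 1, or 2 guests, respectively. A seating is {\em settled} if every envied host is double.
\end{definition}

The {\em tie graph} $T$ of a seating is bipartite. Its left side is a copy of the set of seated vertices, and its right side is a copy of $L$. It joins a left vertex $u$ to every right vertex $v\in\Nbr(u)$ with $v\sim_u s(u)$. The pairs $(u,s(u))$ with $s(u)\in L\setminus\{u\}$ form a matching $F$ in $T$. Writing $\nu(\cdot)$ for the size of a maximum matching, we define the potential
\[\Psi=2|R|+\nu(T).\]

\begin{lemma}
\label{lem:settle}
Any seating can be made settled in polynomial time, without increasing $\Psi$ and without changing $R$ or the set of seated vertices.
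\end{lemma}
\begin{proof}
Suppose an envied host $h$ is not double. Among the vertices that envy $h$, take one that $h$ likes best, say $u$, and reset $s(u)=h$. Call this a {\em refill}. It creates no new envy, so (S1) and (S2) still hold. By (S1), $u$ strictly prefers its new seat to every neighbor in $L$. Thus the left copy of $u$ becomes isolated in $T$, and $\Psi$ does not increase. Each refill strictly improves a seat, so there are at most $2m$ refills. \qed
\end{proof}

\begin{lemma}
\label{lem:seat}
Given a settled seating with an unseated vertex, we can find in polynomial time a settled seating that has fewer unseated vertices and whose potential is larger by at most 1.
\end{lemma}
\begin{proof}
Let $u$ be unseated. Call an option in $\Nbr(u)\cup\{u\}$ {\em unavailable} if it is a double host that weakly prefers both of its guests to $u$. All other options are {\em available}. Let $K$ be the set of available options that $u$ likes best. If $u$ is seated anywhere in $K$, then it envies only unavailable hosts, and such envy is allowed in a settled seating.

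\smallskip
\noindent{\em Case 1: $K$ contains $u$ itself or a host that is not double.} Seat $u$ there. Such a host is not envied, so (S2) holds. The graph $T$ gains one left vertex, so $\Psi$ increases by at most 1.

\smallskip
\noindent{\em Case 2: $K$ contains a neighbor in $L$, and Case 1 does not apply.} Let $T'$ be $T$ with a new left vertex $u$ joined to $K\cap L$. Let $X$ be the set of right vertices reachable from $u$ by $F$-alternating paths in $T'$.

If some vertex of $X$ has no guest, augment $F$ along a path to it. This seats $u$ in $K$. Every other vertex that moves is indifferent between its old and new seats. The new tie graph is $T'$, so $\Psi$ increases by at most 1.

Otherwise every vertex of $X$ has a guest, and all neighbors of these guests in $T$ lie in $X$. Hence $\nu(T)\ge|X|+\nu(T-X)$. Choose any $t\in K\cap L$. Move $t$ to $R$, cancel its seat if it has one, and seat $u$ at $t$. Now $t$ is a double host that nobody envies, so we still have a seating. The new tie graph is a subgraph of $T'$ that omits the right vertex $t\in X$. Since all neighbors of $u$ in $T'$ lie in $X$, its matching number is at most
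\[|X|-1+\nu(T-X)\le\nu(T)-1.\]
So $\Psi$ increases by at most $2-1=1$. Finish by applying Lemma~\ref{lem:settle}.

\smallskip
\noindent{\em Case 3: $K$ consists of double hosts.} Seat $u$ at some $h\in K$, and unseat a least preferred old guest $g$ of $h$. Since $u\succ_h g$, the result is a settled seating. The new left vertex $u$ is isolated in $T$, so $\Psi$ does not increase. Repeat the procedure with $g$ in place of $u$.

\smallskip
Case~3 replaces a guest of some host by a strictly better one and changes no other host's guests. So we reach Case~1 or Case~2 after $O(m)$ repetitions. \qed
\end{proof}

Let $T^+$ be defined like $T$, except that the empty and single hosts are added to the right side. Let $F^+$ be $F$ together with the pairs $(u,h)$ in which $u$ is the guest of a single host $h$. This is a matching in $T^+$. A seating is {\em normal} if it is settled, all of $L$ is seated, $F$ is a maximum matching in $T$, and $F^+$ is a maximum matching in $T^+$.

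\begin{lemma}
\label{lem:normal}
A seating in which all of $L$ is seated can be made normal in polynomial time without increasing $\Psi$.
\end{lemma}
\begin{proof}
Repeatedly apply the first possible operation among: (i)~a refill, (ii)~an augmentation of $F$ in $T$, (iii)~an augmentation of $F^+$ in $T^+$.

An augmentation moves vertices between equally good seats, so it changes neither envy nor $T$. It is applied only to a settled seating, and a host that receives a new guest was empty or single, hence not envied. So we always have a seating, and $\Psi$ never increases.

The path in (ii) starts at a guest of a host. Thus (ii) increases $|F|$ and creates no double host. The path in (iii) starts at a guest of a double host, so (iii) reduces the number of double hosts. Hence there are $O(n^2)$ augmentations between consecutive refills. There are at most $2m$ refills in total. \qed
\end{proof}

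\begin{lemma}
\label{lem:main}
A normal seating with no empty host can be found in polynomial time.
\end{lemma}
\begin{proof}
Start with $R=V$. This seating is normal and has $\Psi=2n$.

Suppose a normal seating has $r_0\ge1$ empty hosts and $r_1$ single hosts. Move all of them to $L$ as unseated vertices, letting them keep their guests. None of them is envied, so this gives a settled seating. Its tie graph is the old $T^+$, and normality gives
\[\nu(T^+)=|F^+|=|F|+r_1=\nu(T)+r_1.\]
So $\Psi$ falls by $2(r_0+r_1)-r_1=2r_0+r_1$.

At most $r_0+r_1$ applications of Lemma~\ref{lem:seat} leave no vertex unseated, and Lemma~\ref{lem:normal} then restores normality. Overall, $\Psi$ has fallen by at least $r_0\ge1$. Since $\Psi\ge0$, there are at most $2n$ such rounds. \qed
\end{proof}

\section{From a seating to a popular 2-matching}
\label{sec:tokens}
Fix a seating given by Lemma~\ref{lem:main}. In this section $L$ does not change, and the words {\em single} and {\em double} always refer to this initial seating.

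\subsection{The construction}
Some vertices will be {\em active}; initially these are the vertices of $L$. Every active vertex $u$ is assigned one indifference class $K(u)$ of its options, which never changes. For $u\in L$, this is the class of its initial seat.

Every vertex owns one token. Each guest of a host places its token on that host, and all other vertices start out holding their own. A token that lies on a vertex other than its owner is {\em foreign}. Foreign tokens never move again, even if their owners change seats. Each single host now holds two tokens, and each double host holds three.

Vertices of $L$ will be marked {\em paid} or {\em unpaid}; at first they are all unpaid. After an initial step described below, we maintain two invariants.
\begin{itemize}
\item[] (I1) Every vertex of $L$ has at most one guest. Every paid vertex holds a foreign token. The guest of an unpaid vertex holds its own token.
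\item[] (I2) If an active vertex $u$ does not hold its own token, then every vertex of $K(u)\cap L$ is paid.
\end{itemize}

\noindent{\bf The search.} Given a set $Z$ of unpaid vertices, explore from $Z$ by stepping from an unpaid vertex with guest $g$ to any unpaid vertex of $K(g)$.
\begin{itemize}
\item If a vertex with no guest is reached, the search {\em succeeds}. Shift the guests one step along a simple path to it. This frees a vertex of $Z$, and no token moves.
\item Otherwise the search {\em fails}. Mark every vertex reached as paid, and let its guest place its own token on it.
\end{itemize}
Both outcomes preserve (I1) and (I2). In particular, when a guest $g$ gives up its token, all unpaid vertices of $K(g)$ have been reached and become paid.

The initial step is a search from the union of the sets $K(u)\cap L$, taken over all guests $u$ of hosts. Success would give an $F$-augmenting path in $T$, so this search fails. After it, both invariants hold.

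\medskip

\noindent{\bf Processing the single hosts.} At first all single hosts are {\em waiting}, and no vertex is {\em taken}. While some waiting host $c$ remains, we process it. An option $t\in\Nbr(c)\cup\{c\}$ is {\em open} if it is of one of the following types:
\begin{itemize}
\item[] (a) an unpaid vertex of $L$;
\item[] (b) a waiting host other than $c$;
\item[] (c) a paid vertex or an active single host, such that $t$ is not taken and $c\in K(t)$;
\item[] (d) $c$ itself.
\end{itemize}
Let $K$ be the best indifference class of $c$ that contains an open option. Apply the first of the following rules that fits.
\begin{enumerate}
\item If $K$ contains options of type (a), search from the set of these options. On success, $c$ becomes the guest of the freed vertex and keeps its token. On failure, recompute $K$ and start again.
\item If $K$ contains an option $t$ of type (b), then $c$ becomes a guest of $t$ and places its token on $t$. The host $t$ now holds three tokens. It stops waiting and is called {\em retired}.
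\item If $K$ contains an option $t$ of type (c), declare the edge $(c,t)$ {\em fixed}. The host $c$ places its token on $t$ and receives no seat. The vertex $t$ becomes taken and gives up its seat.
\item Otherwise $K=\{c\}$. Set $s(c)=c$, and let $c$ keep its token.
\end{enumerate}
Then $c$ stops waiting and becomes active, with $K(c)=K$.

Every failed search in Rule~1 enlarges the set of paid vertices, so this takes polynomial time. The invariants are preserved, because Rules~2 and~3 are used only when $K$ has no unpaid vertex.

\begin{lemma}
\label{lem:fixed}
A host processed by Rule~3 is never taken later.
\end{lemma}
\begin{proof}
Rule~2 did not fit, so the class of this host contains no host that is still waiting. A vertex can be taken only by a waiting host in its class. \qed
\end{proof}

\noindent{\bf Repairing the double hosts.} A double host may have lost guests through Rule~3. Call a vertex {\em poor} if it holds no token. A poor vertex lies in $L$ and is not taken, so it has a seat. While some double host $h$ has no guest and is envied by a poor vertex, reseat at $h$ the poor envious vertex that $h$ likes best. No token moves. Each step strictly improves a seat, so there are at most $2m$ steps.

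\medskip

The algorithm returns the set $H$ consisting of all fixed edges and all edges between a vertex and one of its guests. Let $y_u$ be the final number of tokens on $u$.

\subsection{Proof of Theorem~\ref{thm:two}}
At the end, every vertex is active, retired, or a double host.

\begin{lemma}
\label{lem:H}
The set $H$ is a 2-matching. For every active vertex $u$, the partner $H(u)$ is at least as good for $u$ as the options in $K(u)$.
\end{lemma}
\begin{proof}
An active vertex has at most one guest. A vertex is taken at most once, so by Lemma~\ref{lem:fixed}, an active vertex $u$ has either a seat and no fixed edge, or one fixed edge and no seat. A fixed edge leads into $K(u)$. A seat lies in $K(u)$ unless it was improved during the repair. Retired and double hosts have at most two guests, no seat, and no fixed edge. \qed
\end{proof}

\begin{lemma}
\label{lem:y}
The vector $y$ satisfies the conditions of Lemma~\ref{lem:witness}.
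\end{lemma}
\begin{proof}
There are $n$ tokens, so $\sum_u y_u=n$. We use the following facts about their placement:
\begin{itemize}
\item every paid vertex and every single host holds a foreign token;
\item every taken vertex holds at least two tokens;
\item every retired or double host holds three tokens.
\end{itemize}
Since the initial seating is settled, we also have:
\begin{quote}
$(*)$ No vertex $u\in L$ ranks a vertex of $L$, or a single host, above $K(u)$.
\end{quote}

For (W2), suppose $u$ lies on no edge of $H$. If $u$ is a host, it holds a token. Otherwise $K(u)=\{u\}$ by Lemma~\ref{lem:H}. Then $u$ was never a guest, so it holds its own token.

For (W1), consider an edge $(u,v)$. Up to symmetry, there are three cases.

\smallskip
\noindent{\em Case 1: $v$ is retired or double.} Then $y_v=3$. So (W1) can fail only if $u$ is poor and $a_u(v)=a_v(u)=2$. Suppose so. Then $u\in L$ envies $v$, and $v$ is double by $(*)$. Since the repair has ended, $v$ has a guest $g$.

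The seat of $u$ never got worse, so $u$ has envied $v$ throughout. If $g$ is an initial guest of $v$, then $g\succeq_v u$ by (S2). Otherwise $g$ was chosen during the repair, when $u$ was also eligible, and again $g\succeq_v u$. This contradicts $a_v(u)=2$.

\smallskip
\noindent{\em Case 2: $u$ and $v$ are active, and $u$ ranks $v$ above $K(u)$.} By $(*)$, $u$ is a single host. The option $v$ was not open when $K(u)$ was chosen. So at that time $v$ was a paid vertex, or a single host processed before $u$. In particular, $y_u\ge1$ and $y_v\ge1$.

The vertex $v$ does not rank $u$ above $K(v)$. For $v\in L$ this is $(*)$. For a single host $v$, it holds because $u$ was an open option of type (b) when $v$ was processed.

If $u\in K(v)$, then $v$ was already taken, as it would otherwise have been open of type (c). So $y_u+y_v\ge3$, while $a_v(u)\le1$ by Lemma~\ref{lem:H}. If $v$ ranks $u$ below $K(v)$, then $a_v(u)=0$ and $y_u+y_v\ge2$. Either way (W1) holds.

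\smallskip
\noindent{\em Case 3: $u$ and $v$ are active, and neither ranks the other above its class.} By Lemma~\ref{lem:H} we have $a_u(v)\le1$, with equality only if $v\in K(u)$.

If $a_u(v)=1$, charge this unit to $u$'s own token, provided that $u$ holds it. Otherwise, by (I2), $v$ is paid or is a single host, and we charge the unit to a foreign token on $v$. Charge $a_v(u)$ in the same way, either to $v$'s own token on $v$ or to a foreign token on $u$. The two charges use different tokens, both lying on $\{u,v\}$. Hence (W1) holds. \qed
\end{proof}

Both phases run in polynomial time, so Theorem~\ref{thm:two} follows from Lemmas~\ref{lem:witness}, \ref{lem:H}, and~\ref{lem:y}.

\section{Finding a semi-popular matching}
\label{sec:semi}
In this section $\Delta(M,N)=\sum_u w_u\cdot\vote_u(M(u),N(u))$, and we assume $m\ge1$. We need only two properties of $\Delta$.
\begin{itemize}
\item {\em Antisymmetry:} $\Delta(M,N)=-\Delta(N,M)$.
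\item {\em Monotonicity:} if $M\subseteq M'$ are matchings, then $\Delta(M,N)\le\Delta(M',N)$. This holds because being unmatched is every vertex's worst option.
\end{itemize}
Let $\mu$ be the number of matchings in $G$. Let $\sigma(M)$ be the fraction of matchings $N$ with $\Delta(M,N)\ge0$. Call $(A,B,e)$ a {\em pivotal triple} if $A$, $B$, and $A\cup\{e\}$ are matchings and
\[\sgn\,\Delta(A\cup\{e\},B)>\sgn\,\Delta(A,B).\]

\begin{lemma}
\label{lem:pivot}
If $q\mu^2$ ordered pairs of matchings $(M,N)$ satisfy $\Delta(M,N)<0$, then there are at least $q\mu^2/(108m^4)$ pivotal triples.
\end{lemma}
\begin{proof}
We transform $(M,N)$ into $(N,M)$ by single-edge operations. To {\em lift} an edge of the symmetric difference $D=M\oplus N$ is to delete it from the matching that contains it. To {\em drop} a lifted edge is to insert it into the other matching. The components of $D$ are paths and even cycles. Order the components, and the edges along each component, by a fixed rule that depends only on $D$. Handle the components one at a time.
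\begin{itemize}
\item For a path $e_1,\ldots,e_r$: lift $e_1$; for $i=2,\ldots,r$, lift $e_i$ and then drop $e_{i-1}$; finally drop $e_r$.
\item For a cycle $e_1,\ldots,e_r$: lift $e_r$; handle the path $e_1,\ldots,e_{r-1}$; then drop $e_r$.
\end{itemize}
An edge is dropped only after its neighbors in $D$ have left the matching that receives it. So every intermediate pair consists of two matchings. There are at most $2m$ operations, and at any time at most three edges have been lifted but not yet dropped.

Consider the moment just before an operation. We can recover $(M,N)$ from the current pair $(A,B)$, the pending lifted edges together with the side each came from, and the number of operations performed. Indeed, $D$ is the union of $A\oplus B$ and the pending edges. It determines the list of operations, which we can then undo. So a given pair $(A,B)$ occurs just before an operation for at most $2m(2m+1)^3\le54m^4$ initial pairs.

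Now let $\Delta(M,N)<0$. Then $\Delta(N,M)>0$, so some operation strictly increases the sign of $\Delta$. Let $(A,B)$ be the pair just before the first such operation. By monotonicity and antisymmetry, the operation either inserts an edge $e$ into $A$ or deletes an edge $e$ from $B$. In the first case $(A,B,e)$ is pivotal. In the second case $(B\setminus\{e\},A,e)$ is pivotal, by antisymmetry.

A pivotal triple arises in this way from at most two pairs $(A,B)$. Hence it arises from at most $108m^4$ initial pairs. \qed
\end{proof}

For a matching $M$, let $M^+$ be obtained by choosing $e\in E$ uniformly at random and adding it to $M$ if the result is a matching. Put $\gamma=1/(864m^5)$.

\begin{lemma}
\label{lem:gap}
If $M$ is a uniformly random matching, then $\mathbb{E}[\sigma(M^+)]\ge1/2+\gamma$.
\end{lemma}
\begin{proof}
Let $N$ be an independent uniformly random matching, and let $q=\Pr[\Delta(M,N)<0]$. If $q\le1/4$, then monotonicity gives $\mathbb{E}[\sigma(M^+)]\ge3/4$.

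Suppose $q>1/4$. By antisymmetry, $\mathbb{E}[\sgn\,\Delta(M,N)]=0$. Replacing $M$ by $M^+$ never lowers the sign, and it raises the sign by at least 1 when $(M,N,e)$ is pivotal. By Lemma~\ref{lem:pivot},
\[\mathbb{E}[\sgn\,\Delta(M^+,N)]\ \ge\ \frac{q}{108m^5}\ \ge\ 2\gamma.\]
The indicator of the event $x\ge0$ is at least $(1+\sgn\,x)/2$, so the lemma follows. \qed
\end{proof}

We use the following sampling result.

\begin{theorem}[\cite{JS89}]
Given a graph and $\eta>0$, one can sample in time $\mathrm{poly}(n,\log(1/\eta))$ from a distribution within total variation distance $\eta$ of the uniform distribution on its matchings.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{thm:semi}.} Set $\eta=\gamma/16$, $k=\lceil(4/\gamma)\ln(2/\delta)\rceil$, and $\ell=\lceil(128/\gamma^2)\ln(4k/\delta)\rceil$. The algorithm is as follows, with all random choices independent.
\begin{enumerate}
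\item Sample $M_1,\ldots,M_k$ and form $M_1^+,\ldots,M_k^+$.
\item Sample $N_1,\ldots,N_\ell$. Let $\hat\sigma_i$ be the fraction of indices $j$ with $\Delta(M_i^+,N_j)\ge0$.
\item Return a matching $M_i^+$ with the largest $\hat\sigma_i$.
\end{enumerate}
The running time is polynomial in the input size and $\log(1/\delta)$.

Since $\sigma\le1$, Lemma~\ref{lem:gap} shows that $\sigma(M^+)\ge1/2+\gamma/2$ with probability at least $\gamma/2$ when $M$ is uniform. For a sampled $M_i$, this probability is at least $\gamma/2-\eta\ge\gamma/4$. So, except with probability $\delta/2$, some $M_i^+$ has $\sigma(M_i^+)\ge1/2+\gamma/2$.

Condition on the outcome of Step~1. The mean of $\hat\sigma_i$ is within $\eta$ of $\sigma(M_i^+)$. By Hoeffding's inequality, $\hat\sigma_i$ differs from its mean by more than $\gamma/16$ with probability at most $2\exp(-\ell\gamma^2/128)\le\delta/(2k)$. So, except with probability $\delta/2$, we have $|\hat\sigma_i-\sigma(M_i^+)|\le\gamma/8$ for all $i$.

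When both events hold, the returned matching has $\sigma\ge1/2+\gamma/2-\gamma/4>1/2$, so it is semi-popular. \qed

\begin{thebibliography}{99}
\bibitem{BIM10}
P. Bir\'o, R. W. Irving, and D. F. Manlove.
\newblock {\em Popular matchings in the marriage and roommates problems.}
\newblock In CIAC:~97--108, 2010.

\bibitem{CLR25}
M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta, and K. Wang.
\newblock {\em Six candidates suffice to win a voter majority.}
\newblock In STOC, 2025.

\bibitem{CLN25}
F. Connor, L.-R. Langevin, N. Ndiaye, A. Totschnig, R. Vasishta, and A. Vetta.
\newblock {\em The popular dimension of matchings.}
\newblock arXiv:2509.25150, 2025.

\bibitem{ELS15}
E. Elkind, J. Lang, and A. Saffidine.
\newblock {\em Condorcet winning sets.}
\newblock Social Choice and Welfare, 44(3):~493--517, 2015.

\bibitem{FKPZ19}
Y. Faenza, T. Kavitha, V. Powers, and X. Zhang.
\newblock {\em Popular matchings and limits to tractability.}
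\newblock In SODA, 2019.

\bibitem{GS62}
D. Gale and L. S. Shapley.
\newblock {\em College admissions and the stability of marriage.}
\newblock American Mathematical Monthly, 69(1):~9--15, 1962.

\bibitem{Gar75}
P. G\"ardenfors.
\newblock {\em Match making: assignments based on bilateral preferences.}
\newblock Behavioral Science, 20(3):~166--173, 1975.

\bibitem{GMSZ21}
S. Gupta, P. Misra, S. Saurabh, and M. Zehavi.
\newblock {\em Popular matching in roommates setting is NP-hard.}
\newblock ACM Transactions on Computation Theory, 13(2):~9:1--9:20, 2021.

\bibitem{HK13a}
C.-C. Huang and T. Kavitha.
\newblock {\em Popular matchings in the stable marriage problem.}
\newblock Information and Computation, 222:~180--194, 2013.

\bibitem{HK13b}
C.-C. Huang and T. Kavitha.
\newblock {\em Near-popular matchings in the roommates problem.}
\newblock SIAM Journal on Discrete Mathematics, 27(1):~43--62, 2013.

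\bibitem{JS89}
M. Jerrum and A. Sinclair.
\newblock {\em Approximating the permanent.}
\newblock SIAM Journal on Computing, 18(6):~1149--1178, 1989.

\bibitem{Kav18}
T. Kavitha.
\newblock {\em Max-size popular matchings and extensions.}
\newblock arXiv preprint, February 2018.

\bibitem{Kav20}
T. Kavitha.
\newblock {\em Min-cost popular matchings.}
\newblock In FSTTCS:~25:1--25:17, 2020.

\bibitem{KMS26}
T. Kavitha, J. Matuschke, and U. Schmidt-Kraepelin.
\newblock {\em Condorcet dimension and Pareto optimality for matchings and beyond.}
\newblock arXiv:2602.16289, 2026.

\bibitem{KMN11}
T. Kavitha, J. Mestre, and M. Nasre.
\newblock {\em Popular mixed matchings.}
\newblock Theoretical Computer Science, 412(24):~2679--2690, 2011.

\bibitem{KV23}
T. Kavitha and R. Vaish.
\newblock {\em Semi-popular matchings and Copeland winners.}
\newblock In AAMAS:~957--965, 2023. Full version: arXiv:2105.13729.

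\bibitem{SNL26}
H. Song, T. Nguyen, and Y.-S. Lin.
\newblock {\em A few good choices.}
\newblock arXiv:2506.22133, 2025.
\end{thebibliography}
\end{document}
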